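\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\sF}{\mathsf F}\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\ph}{\mathsf h}\newcommand{\pu}{\mathsf u}\newcommand{\pv}{\mathsf v}
\newcommand{\pa}{\mathsf a}\newcommand{\pb}{\mathsf b}
\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}
\newcommand{\sbs}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newenvironment{dfn}{\par\medskip\refstepcounter{theorem}\noindent
 \textbf{Definition \thetheorem}\quad}{\par\medskip}
\newenvironment{prf}{\noindent\textsc{Proof.}}{\nobreak\hfill$\blacksquare$\par\medbreak}

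\title{\sf Tense Logics of Minkowski Spacetime:\\
Exact Complexity, Dimension, and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we shall determine the complexity of the propositional tense logic
of special relativity in two or more space dimensions. The possible worlds are
the events of Minkowski spacetime $\M_n$, which has one time dimension and $n$
space dimensions. One event precedes another if a signal, travelling at most at
the speed of light, can pass from the first to the second. The language has only
Prior's operators $\sF$ (``at some later event'') and $\sP$ (``at some earlier
event'').

With $\sF$ alone and a reflexive order, the logic is $\bf S4.2$ in every
dimension (Goldblatt~\cite{Go}; see also Shehtman~\cite{Sh}). With both
operators, Hirsch and Reynolds~\cite{HR} proved that the logic of $\M_1$ is
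PSPACE-complete, and conjectured undecidability in higher dimensions. Hirsch and
McLean~\cite{HM} proved EXPTIME-hardness for $n\ge2$. They asked for more
precise bounds, and whether any formula distinguishes $\M_2$ from $\M_3$. The
second question is asked for all $n\ge2$ in~\cite{Hi}.

We answer both questions, for the reflexive and for the irreflexive order. The
set of valid formulae is
\[
\begin{array}{ll}
\Pi^1_2\hbox{-complete} & \hbox{if } n=2,\\
\Pi^2_1\hbox{-complete} & \hbox{if } n\ge3,
\end{array}
\]
and the logics decrease strictly as $n$ grows. Thus the logic of the physical
spacetime $\M_3$ is not definable in second order arithmetic. Moreover, there is
a tense formula which is satisfiable in $\M_3$ if and only if the continuum
hypothesis holds, whereas forcing cannot change the logic of $\M_2$.

Our upper bound for $n=2$ draws in part on an idea of Georgatos~\cite{Ge}, developed for the logic of
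knowledge and effort of Moss and Parikh~\cite{MP}. His Partition Theorem attaches
to each formula a finite \emph{stable splitting}: a partition of the ordered set
of opens into convex parts, on each of which the formula keeps its truth value.
He then replaces an arbitrary model by a small one with the same splitting. In
spacetime, a formula likewise determines finitely many convex cells. Its temporal
subformulae are stable on these, except on the cells which lie in certain
hypersurfaces, the \emph{walls}. What makes this splitting useful is that
\begin{quote}
inside a wall, information travels only along light rays.
\end{quote}
Both the upper and the lower bounds come from asking how these rays can meet.
Two examples show what to expect.
\begin{itemize}
\item Let $p$ hold at a single event. Then $\sP p$ is true inside its future
light cone and false outside, and the cone is a wall. If we move $p$ to a
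sequence of events inside the cone which converges to the vertex, the truth of
$\sP p$ changes on the wall and nowhere else.

\item Let $p$ hold, for one instant, on an arbitrary dense subset of a straight
wire. Each event on the expanding wave front receives light from exactly one
point of the wire, so the front carries an exact copy of that subset. In three
space dimensions each point of the wire sends a whole circle of rays along the
front. This gives a projection of a surface onto a line, that is, a quantifier
over the reals. In two space dimensions each point sends only two rays, and we
shall see that in any wall only countably many points send more.
\end{itemize}

Several other ingredients have precedents. Our walls are the achronal boundaries
of relativity theory~\cite{Pe}. The description of a labelled line by a finite
\emph{trace} is taken from~\cite{HR}. The balls which past cones cut from a
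spacelike plane were used in~\cite{HM}, and our way of reading topology from them
follows~\cite{MP}. The simulation of Turing machines by piecewise affine maps is
familiar from Moore~\cite{Mo}. We assume some knowledge of tense logic and of the
analytical hierarchy, as in~\cite{Ro}, but none of relativity.

Section~\ref{sec:orders} gives the language and semantics. In
Section~\ref{sec:sem} we study splittings and prove the upper bounds. In
Section~\ref{sec:geo} we define null hyperplanes and coordinates by formulae, and
separate the dimensions. Section~\ref{sec:complete} contains the lower bounds and
the main theorems. Section~\ref{sec:future} lists what is left undone.

\section{Two Orders: $\le$ and $<$}
\label{sec:orders}

\subsection{Language and Semantics}

\begin{dfn}
For $n\ge1$, let $\M_n$ be $\R\times\R^n$ with the quadratic form
$Q(t,s)=t^2-|s|^2$ and its bilinear form $\langle\cdot,\cdot\rangle$. If
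$y-x=(t,s)$, we write $x\le y$ when $t\ge|s|$, and $x\ll y$ when $t>|s|$. We
write $x<y$ when $x\le y$ and $x\ne y$. A nonzero vector $e$, or a line with
direction $e$, is \emph{null} if $Q(e)=0$. A \emph{null hyperplane} is a level
set of $\langle e,\cdot\rangle$ with $e$ null.
\end{dfn}

Two points are \emph{comparable} under $\le$ exactly when $Q(x-y)\ge0$, and are
related by $\ll$ in one direction exactly when $Q(x-y)>0$. The relation $\ll$ is
open. The equality case of the triangle inequality gives
\begin{equation}\label{eq:broken}
\hbox{if $x\le z\le y$, then $x\ll y$ unless $x,z,y$ lie on one null line.}
\end{equation}

\begin{dfn}
Formulae are built from countably many atoms by $\neg$, $\land$, $\sF$ and
$\sP$. A \emph{model} over $(\M_n,R)$ assigns an arbitrary subset of $\M_n$ to
each atom. The Boolean clauses are the usual ones, and
\[
\begin{array}{ll}
x\models\sF\phi & \hbox{iff $y\models\phi$ for some $y$ with $xRy$,}\\
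x\models\sP\phi & \hbox{iff $y\models\phi$ for some $y$ with $yRx$.}
\end{array}
\]
A formula is \emph{satisfiable} if it holds at some point of some model, and
\emph{valid} if its negation is not satisfiable.
\end{dfn}

We write $\sG$ and $\sH$ for the duals of $\sF$ and $\sP$. Any two events have a
common successor, so $\sA=\sG\sH$ means ``everywhere'' and its dual $\sE$ means
``somewhere''.

Replacing $\sF\psi$ by $\psi\lor\sF\psi$ and $\sP\psi$ by $\psi\lor\sP\psi$
reduces satisfiability for $\le$ to satisfiability for $<$. We therefore prove
upper bounds for $<$ and lower bounds for $\le$.

\subsection{The Classes $\Sigma^1_2$ and $\Sigma^2_1$}

A set $S\sbs\omega$ is $\Sigma^1_2$ if it is defined by an arithmetical condition
preceded by an existential and a universal quantifier over reals. We shall use
Kleene's normal form~\cite[Ch.~16]{Ro}: for such an $S$ there are trees
$T_e^X\sbs\omega^{<\omega}$, computable uniformly from $e\in\omega$ and
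$X\sbs\omega$, with
\begin{equation}\label{eq:normal}
e\in S\quad\hbox{iff}\quad T^X_e\hbox{ is well-founded for some }X.
\end{equation}
A set $S$ is $\Sigma^2_1$ if it has the form
$\{e:\exists\cX\sbs2^\omega\ \Phi(e,\cX)\}$, where $\Phi$ is a formula of second
order arithmetic with an extra predicate for $\cX$. The complements form the
classes $\Pi^1_2$ and $\Pi^2_1$. Completeness refers to computable many-one
reductions. We work in ZFC.

\begin{prop}\label{prop:easy}
For every $n$, satisfiability over $(\M_n,<)$ is $\Sigma^2_1$.
\end{prop}

\begin{prf}
The truth relation of a model is a single subset of $\omega\times\M_n$, and its
recursive clauses form a single statement of second order arithmetic about that
subset.
\end{prf}

\section{A Semantical Analysis of $\M_n$}
\label{sec:sem}

In this section the order is $<$, and $\phi$ is a fixed formula.

\subsection{Splittings and Walls}

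Let $\Theta$ be the set of subformulae of $\phi$ which begin with $\sF$ or $\sP$.
If $\chi$ is $\sF\psi$ or $\sP\psi$, we put $\chi^\circ=\psi$. The relations
$<_\chi$ and $\ll_\chi$ are $<$ and $\ll$ in the first case, and their converses
in the second.

\begin{dfn}
A \emph{splitting} is given by countable sets $Z_\chi\sbs\M_n$, for
$\chi\in\Theta$. We put
\[
O_\chi=\{x:x\ll_\chi z\hbox{ for some }z\in Z_\chi\},\qquad
W_\chi=\overline{O_\chi}-O_\chi,
\]
and call $W_\chi$ a \emph{wall}. The \emph{cells} are the classes of the finite
partition of $\M_n$ generated by the sets $O_\chi$ and $W_\chi$. A cell is
\emph{thin} if it is contained in a wall.
\end{dfn}

\begin{prop}\label{prop:wall}
The sets $O_\chi$ and $\overline{O_\chi}$ are closed downwards under $<_\chi$,
and every cell is convex for $\le$. If $x,y\in W_\chi$, then $Q(x-y)\le0$.
\end{prop}

\begin{prf}
By the triangle inequality $O_\chi$ is closed downwards. This says that it is
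mapped into itself by certain translations, so its closure has the same property.
Convexity of the cells follows. If $x\ll_\chi y$ and $y\in\overline{O_\chi}$,
then $x\ll_\chi y'$ for some $y'\in O_\chi$, and so $x\in O_\chi$. Hence no two
points of $W_\chi$ are related by $\ll$.
\end{prf}

A \emph{type} is a set of subformulae of $\phi$ which obeys the Boolean truth
tables. A \emph{labelling} $\lambda$ assigns a type to each point. The labelling
of a model assigns to each point the subformulae true there.

\begin{dfn}\label{def:fit}
A labelling $\lambda$ \emph{fits} a splitting if, for every $\chi\in\Theta$,
\begin{enumerate}
\item[(a)] $\chi\in\lambda(x)$ for $x\in O_\chi$, and
$\chi,\chi^\circ\notin\lambda(x)$ for $x\notin\overline{O_\chi}$;
\item[(b)] if $x,y\in W_\chi$, $x<_\chi y$ and $\chi^\circ\in\lambda(y)$, then
$\chi\in\lambda(x)$;
\item[(c)] if $x\in W_\chi$ and $\chi\in\lambda(x)$, then
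$\chi^\circ\in\lambda(y)$ for some $y\in W_\chi$ with $x<_\chi y$;
\item[(d)] $Z_\chi$ lies in the closure of $\{y:\chi^\circ\in\lambda(y)\}$.
\end{enumerate}
\end{dfn}

Condition (a) makes every member of $\Theta$ stable, that is, of constant truth
value, on every cell which is not thin. The next theorem takes the place of the
Partition Theorem of~\cite{Ge}.

\begin{theorem}[Splitting Theorem]\label{thm:split}
A labelling is the labelling of a model if and only if it fits some splitting.
\end{theorem}

\begin{prf}
Given a model, let $Z_\chi$ be a countable dense subset of the truth set of
$\chi^\circ$. Then $\chi$ holds on $O_\chi$. Since
$Z_\chi\sbs\overline{O_\chi}$, the truth set of $\chi^\circ$ lies in
$\overline{O_\chi}$, and by downward closure so does that of $\chi$. This gives
(a). A witness for $\chi$ at a point of $W_\chi$ cannot lie in $O_\chi$, again by
downward closure, and this gives (c). Conditions (b) and (d) are clear.

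Conversely, let $\lambda$ fit a splitting, and interpret the atoms according to
$\lambda$. By induction on subformulae, it suffices to show that
$\chi\in\lambda(x)$ iff $\chi^\circ\in\lambda(y)$ for some $y$ with $x<_\chi y$.
If $x\in O_\chi$, both sides hold, by (a), (d) and the openness of $\ll$. If
$x\notin\overline{O_\chi}$, both sides fail, by (a) and downward closure. If
$x\in W_\chi$, any such $y$ lies in $W_\chi$, and we apply (b) and (c).
\end{prf}

Call a condition on finitely many points and real numbers \emph{plain} if it is a
Boolean combination of polynomial inequalities with rational coefficients and
conditions of the forms $y\in O_\chi$ and $y\in\overline{O_\chi}$.

\begin{lemma}\label{lem:arith}
A plain condition preceded by existential quantifiers over points is
arithmetical, uniformly in its free variables and in enumerations of the sets
$Z_\chi$.
\end{lemma}

\begin{prf}
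Each of the open sets $O_\chi$ and $\M_n-\overline{O_\chi}$ is the union of an
arithmetical list of rational balls. For the second, take the balls which contain
no rational point of $O_\chi$. Once the free variables are fixed, a plain
condition defines a finite union of intersections of an open set with a closed
set. It is therefore the union of an arithmetical list of compact sets, each
given as a closed rational box minus a list of open rational boxes. Such a set is
nonempty iff no finite part of the list covers the closed box.
\end{prf}

If light rays are excluded from the order, nothing travels inside the walls and
the analysis is already finished. The following corollary shows that the main
theorems depend on light rays.

\begin{corol}\label{cor:slow}
For every $n$, satisfiability over $(\M_n,\ll)$ is $\Sigma^1_1$.
\end{corol}

\begin{prf}
For $\ll$, the proof of Theorem~\ref{thm:split} goes through with (b) and (c)
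replaced by ``$\chi\notin\lambda(x)$ for $x\in W_\chi$''. This condition and (a)
only specify which types each cell permits. So $\phi$ is satisfiable iff there is
a countable set of labelled points, one of whose types contains $\phi$, with the
following property. If $Z_\chi$ consists of the chosen points whose type contains
$\chi^\circ$, then each chosen type is permitted in the cell of its point, and
each nonempty cell permits some type. This property is arithmetical by
Lemma~\ref{lem:arith}.
\end{prf}

\subsection{Edges and Traces}

We now refine the thin cells of a splitting.

\begin{dfn}
Let $\Gamma$ be a thin cell and $\ell$ a null line. The interior in $\ell$ of the
interval $\ell\cap\Gamma$, if it is nonempty, is an \emph{edge}. A \emph{piece}
is an edge, or a singleton whose point lies in no edge.
\end{dfn}

\begin{prop}\label{prop:pieces}
\mbox{}
\begin{enumerate}
\item If $x\in W_\chi$ lies in an edge $\sigma$, then $\sigma\sbs W_\chi$, and
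every point of $W_\chi$ comparable with $x$ lies on the line of $\sigma$.
\item The pieces partition $\M_n$.
\item Let $\sigma$ and $\sigma'$ be distinct pieces in one wall. If some point of
$\sigma$ precedes some point of $\sigma'$, then every point of $\sigma$ precedes
every point of $\sigma'$.
\item For each null line $\ell$, the set $\ell\cap W_\chi$ meets only finitely
many pieces.
\end{enumerate}
\end{prop}

\begin{prf}
(1) The edge lies in the cell of $x$, and so in $W_\chi$. Take $x'<x<x''$ in
$\sigma$. If $y$ is comparable with $x$ and off the line, then $x'\ll y$ or
$y\ll x''$ by~(\ref{eq:broken}). Hence $y\notin W_\chi$.

(2) Two edges through one point lie in the same cell, and by (1) on the same
line. So they are equal.

(3) By (1), both pieces lie on the line joining the two given points. They are
disjoint intervals of that line.

(4) The set is a finite union of intervals $\ell\cap\Gamma$ with $\Gamma$ thin.
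Each consists of at most one edge and at most two further points.
\end{prf}

\begin{dfn}
A \emph{simple} labelling of an edge comes with at most $|\Theta|$ \emph{cut
points}. On each of the open intervals which they leave, every type that occurs
must occur densely. Its \emph{trace} lists, in order, the sets of types on these
intervals and the types at the cut points. A labelling of a singleton is always
simple, and its trace is its type.
\end{dfn}

There are finitely many traces, and the trace of an edge can be realized on any
other edge.

\begin{lemma}\label{lem:simple}
If $\phi$ is satisfiable, then some splitting is fitted by a labelling $\lambda$
which is simple on every piece and has $\phi$ in one of its values. We may
arrange that each $z\in Z_\chi$ is in the closure of the set of points $y$ of its
own piece with $\chi^\circ\in\lambda(y)$.
\end{lemma}

\begin{prf}
Take a model of $\phi$ and the splitting constructed in Theorem~\ref{thm:split}.
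The truth value of each $\chi\in\Theta$ is monotone along an edge. So at most
$|\Theta|$ points cut the edge into open intervals on which all of $\Theta$ is
stable. On each such interval, of each edge, redistribute the types which occur
there so that each becomes dense. Call the result $\lambda$.

No point has changed its formulae from $\Theta$. Condition (a), the occurrence of
$\phi$, and the strengthened form of (d) are clear. For (c), an old witness $y$
either keeps its type or lies in one of the intervals. In the second case the old
type of $y$ now occurs at some $y'$ of that interval with $y<_\chi y'$.

For (b), suppose that $x<_\chi y$ and $\chi^\circ\in\lambda(y)$. We may assume
that $y$ lies in one of the intervals. Then $\chi^\circ$ was true somewhere in
this open interval, so $\chi$ was true somewhere in it, and by stability $\chi$
was true at $y$. By transitivity it was true at $x$.
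\end{prf}

\subsection{Local Satisfiability}

For the rest of this section $n=2$. Call $x$ \emph{singular} if, for some $\chi$,
it belongs to $W_\chi$ and lies on three null lines, each containing another
point of $W_\chi$. By Proposition~\ref{prop:pieces}(1), a singular point lies in
no edge. The next lemma is the only place where the dimension is used. It is a
relative of the classical fact that only countably many points of the plane have
three nearest points in a given closed set (cf.~\cite{Er}).

\begin{lemma}\label{lem:singular}
A splitting of $\M_2$ has only countably many singular points.
\end{lemma}

\begin{prf}
Suppose that one wall $W$ yields uncountably many. For each such $x$ choose
pairwise nonparallel null vectors $e_1,e_2,e_3$ with $x+e_i\in W$. These form a
basis, since $Q(\alpha e_1+\beta e_2)=2\alpha\beta\langle e_1,e_2\rangle\ne0$
when $\alpha\beta\ne0$.

An uncountable subset of $\R^{12}$ has a point which is not isolated. So one of
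the chosen tuples $(x,e_1,e_2,e_3)$ is the limit of others
$(x+d_k,e_1^k,e_2^k,e_3^k)$, with $d_k\ne0$. We may assume that $d_k/\|d_k\|$
converges to a vector $h\ne0$, where the norm is Euclidean. By
Proposition~\ref{prop:wall},
\[
Q(e_i-d_k)=-2\langle e_i,d_k\rangle+Q(d_k)\le0,\qquad
Q(e_i^k+d_k)=2\langle e_i^k,d_k\rangle+Q(d_k)\le0.
\]
Dividing by $\|d_k\|$ and passing to the limit gives $\langle e_i,h\rangle=0$ for
$i=1,2,3$. This is impossible, because the form is nondegenerate.
\end{prf}

Away from the singular points, then, condition (c) involves only finitely many
pieces. This allows a compactness argument.

Let $\cP$ be a finite family of pieces. A member $\sigma\sbs W_\chi$ is
\emph{$\chi$-complete} in $\cP$ if every $y\in W_\chi$ with $x<_\chi y$ for some
$x\in\sigma$ belongs to $\bigcup\cP$. An assignment of traces to the members of
$\cP$ is \emph{consistent} if a labelling of $\bigcup\cP$ with these traces
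satisfies (a) and (b) there and, for each $\chi$, satisfies (c) on the
$\chi$-complete members.

The choice of the labelling does not matter. The types which occur before or after
a point in its own edge are determined by its place in the trace. Any other piece
of the same wall is before or after it as a whole, or not at all, by
Proposition~\ref{prop:pieces}(3). Thus consistency can be decided from finite
data: the traces, the cells of the members, the order between members in a common
wall, and the lists of $\chi$-complete members. The restriction of a consistent
assignment to a subfamily is consistent.

\begin{dfn}
A \emph{certificate} consists of a splitting, a countable family $\cP_0$ of
pieces covering all singular points, and a labelling $\lambda_0$ of
$\bigcup\cP_0$ which is simple on each member, such that
\begin{enumerate}
\item[(i)] $\phi\in\lambda_0(x)$ for some $x$;
\item[(ii)] condition (c) holds at the singular points, with witnesses in
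$\bigcup\cP_0$;
\item[(iii)] each $z\in Z_\chi$ lies in some $\sigma\in\cP_0$ and in the closure
of $\{y\in\sigma:\chi^\circ\in\lambda_0(y)\}$;
\item[(iv)] every finite family $\cP$ of pieces has a consistent assignment which
agrees with the traces of $\lambda_0$ on $\cP\cap\cP_0$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:cert}
The formula $\phi$ is satisfiable over $(\M_2,<)$ iff it has a certificate.
\end{prop}

\begin{prf}
Suppose that $\phi$ is satisfiable, and take $\lambda$ from
Lemma~\ref{lem:simple}. Let $\cP_0$ consist of the pieces of the following
points: one point labelled with $\phi$, the points of the sets $Z_\chi$, the
singular points, and one witness for each instance of (c) at a singular point. By
Lemma~\ref{lem:singular} this family is countable. The restrictions of $\lambda$
give (i)--(iv).

Conversely, take a certificate. The assignments of traces to all pieces form a
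product of finite sets, which is compact. Each finite $\cP$ determines by (iv) a
nonempty closed subset, and larger families determine smaller subsets. So there
is an assignment which agrees with $\lambda_0$ on $\cP_0$ and is consistent on
every finite family. Realize it by a labelling $\lambda$ which extends
$\lambda_0$.

Conditions (a) and (b) involve at most two pieces at a time, so they hold.
Condition (d) follows from (iii), and (c) holds at singular points by (ii). Let
$x\in W_\chi$ be nonsingular. The points of $W_\chi$ comparable with $x$ lie on
at most two null lines. By Proposition~\ref{prop:pieces}(4) their pieces form a
finite family, and by (3) the piece of $x$ is $\chi$-complete in it. So (c) holds
at $x$. Theorem~\ref{thm:split} and (i) now give a model of $\phi$.
\end{prf}

\begin{theorem}\label{thm:upper}
Satisfiability over $(\M_2,<)$ is $\Sigma^1_2$.
\end{theorem}

\begin{prf}
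A point, or an open interval of a null line, is coded by finitely many reals,
with flags for infinite endpoints. The conditions on $\lambda_0$ depend only on
its cut points and traces. Hence a certificate is coded by one real.

The following statements are Boolean combinations of statements covered by
Lemma~\ref{lem:arith}, and so are arithmetical.
\begin{itemize}
\item The open interval $\sigma$ of the null line $\ell$ is an edge. This says
that some thin cell contains every point of $\sigma$ and no point of
$\ell-\overline\sigma$.
\item The singleton $\{x\}$ is a piece. By (\ref{eq:broken}) and
Proposition~\ref{prop:wall}, this says that there are no $y,y'$ in a common thin
cell with $y<x<y'$.
\item A point is singular; a piece lies in a given cell; one piece precedes
another; a piece is $\chi$-complete in a given finite family.
\end{itemize}
Conditions (i) and (iii) are arithmetical in the code. The covering of the
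singular points, condition (ii) and condition (iv) are arithmetical apart from a
universal quantifier over points or over finite families of pieces. All this is
uniform in $\phi$. So being a certificate is a $\Pi^1_1$ property, and
Proposition~\ref{prop:cert} completes the proof.
\end{prf}

\section{The Definable Geometry of $\M_n$}
\label{sec:geo}

From now on the order is $\le$. We identify a formula with its truth set when the
model is clear. We use the coordinates $u=t-s_1$, $v=t+s_1$ and
$r=(s_2,\dots,s_n)$, in which
\[
Q=uv-|r|^2.
\]
An order preserving affine isometry takes any null hyperplane to $\{u=0\}$, and
any two nonparallel ones to $\{u=0\}$ and $\{v=0\}$. Two points with the same
$u$, or with the same $v$, are comparable iff they have the same $r$. Also,
\begin{equation}\label{eq:far}
\hbox{if $u<u'$, then $(u,v,r)\le(u',v',r')$ whenever $v'-v$ is large enough.}
\end{equation}

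\subsection{Null Hyperplanes}

We first describe a partition into five convex sets which has essentially one
realization.

\begin{dfn}
Take atoms $\ph^-,\ph^1,\ph^2,\ph^3,\ph^+$ and $c$, and write $\ph$ for
$\ph^1\lor\ph^2\lor\ph^3$. The formula ${\sf Plane}(\ph)$ says that $\ph^-$ holds
somewhere and that the following hold everywhere, for $i=1,2,3$:
\begin{enumerate}
\item exactly one of $\ph^-,\ph^1,\ph^2,\ph^3,\ph^+$;
\item $\ph^i\to\sG(\ph^i\lor\ph^+)\land\sH(\ph^i\lor\ph^-)$;
\item $\ph^-\to\sH\ph^-\land\sF\ph^i$ and $\ph^+\to\sG\ph^+\land\sP\ph^i$;
\item $p\to\sF(p\land c)\land\sF(p\land\neg c)\land\sP(p\land c)\land
\sP(p\land\neg c)$, for each of the five atoms $p$ in 1.
\end{enumerate}
\end{dfn}

\begin{theorem}[Rigidity Theorem]\label{thm:plane}
In every model of ${\sf Plane}(\ph)$, the set $\ph$ is a null hyperplane, and
$\ph^-$ and $\ph^+$ are the open half-spaces before and after it. If $n\ge2$,
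every null hyperplane arises in this way.
\end{theorem}

\begin{prf}
For the second statement take the hyperplane $\{u=0\}$. Divide the values of $r$
into three nonempty classes to obtain $\ph^1,\ph^2,\ph^3$, and let $c$ say that
$v$ is rational. Condition 3 follows from~(\ref{eq:far}), and the others are
clear.

For the first statement, call $\ph^1,\ph^2,\ph^3$ the \emph{colours}. They are
nonempty by 3, and points of different colours are incomparable by 2. By 4, none
of the five sets has a maximal or a minimal point.

\emph{The set $\ph$ is closed.} Let $x\in\ph^-$. Choose $z\in\ph^-$ with $x<z$,
and $y_i\in\ph^i$ with $z\le y_i$. The $y_i$ are pairwise incomparable, so at
most one lies on the line through $x$ and $z$. By~(\ref{eq:broken}), $x\ll y_i$
for two values of $i$. A whole neighbourhood of $x$ therefore precedes points of
two colours, and by 2 and 3 it lies in $\ph^-$. Thus $\ph^-$ is open. By
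symmetry, so is $\ph^+$.

\emph{Each point of $\ph$ starts two rays in its own colour.} Let $x\in\ph^i$.
The set $\{y\in\ph:x\le y\}$ is closed and lies in $\ph^i$. It has no maximal
point, so it is unbounded. By 3 it contains the segment from $x$ to each of its
points. Taking a limit of directions, we find in it a ray
$\{x+\alpha e^+(x):\alpha\ge0\}$, where $e^+(x)>0$ has time coordinate $1$. In
the same way $\ph^i$ contains a ray $\{x-\alpha e^-(x):\alpha\ge0\}$, where
$e^-(x)>0$ has time coordinate $1$.

\emph{All these rays are parallel.} Let $x$ and $y$ have different colours. Then
$x+\alpha e^+(x)$ and $y-\alpha e^-(y)$ are incomparable for all $\alpha\ge0$, so
we cannot have $0\ll e^+(x)+e^-(y)$. By~(\ref{eq:broken}), $e^+(x)$ and $e^-(y)$
are the same null vector. If $z$ has the third colour, we obtain
\[
e^+(x)=e^-(y)=e^+(z)=e^-(x).
\]
It follows that all the vectors $e^\pm(x)$ are equal. Choose the coordinates so
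that they point along the $v$-axis. Each colour is then a union of whole lines
parallel to that axis.

By~(\ref{eq:far}), points of different colours have the same $u$. Hence $u$ is
constant on $\ph$, say $u=0$. By 3 we have $\ph^-\sbs\{u\le0\}$, and since
$\ph^-$ is open, $\ph^-\sbs\{u<0\}$. Likewise $\ph^+\sbs\{u>0\}$. The three sets
$\ph^-,\ph,\ph^+$ cover $\M_n$, so all three inclusions are equalities.
\end{prf}

\subsection{Coordinates}

Let $d\ge1$. We shall construct a formula ${\sf Frame}_d$, which does not depend
on $n$, in three steps.

\medskip\noindent\emph{The hyperplanes.}
Take copies of ${\sf Plane}$, with disjoint sets of atoms, for
$\pu_0,\pu_1,\pu_2,\pv$ and for $\pa_i,\pb_i$, where $1\le i\le d$. Put
\[
C=\pu_0\land\pv,\qquad L_i=C\land\pa_i,\qquad L_i'=C\land\pb_i,
\]
and add the conjuncts
\[
\sE C,\quad\sE(\pu_0\land\neg\pv),\quad\sA(\pu_1\lor\pu_2\to\pu_0^+),\quad
\sE L_i,\quad\sE L_i',\quad\sA(L_i'\to\pa_i^+).
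\]
The first two say that $\pu_0$ and $\pv$ are not parallel, so we may take them to
be $\{u=0\}$ and $\{v=0\}$. Then $C$ is the Euclidean space $\R^{n-1}$, with
coordinate $r$. By the third, $\pu_j=\{u=\rho_j\}$ with $\rho_j>0$, for $j=1,2$.
By the last three, $L_i$ and $L_i'$ are distinct parallel hyperplanes of $C$. Let
$x_i$ be the affine function on $C$ which is $0$ on $L_i$ and $1$ on $L_i'$. Then
$C\land\pa_i^+$ defines $\{x_i>0\}$.

\medskip\noindent\emph{The operations.}
If $\psi$ defines a subset of $C$, put
\[
\sI\psi=\pu_0^+\land\sP(\pu_0\land\pv^+\land\sP\psi).
\]
This defines $\{z:a\ll z\hbox{ for some }a\in\psi\}$. Indeed, the formula
describes a path from $a$ to $z$ which first increases only $v$ and then
increases $u$, so that $a\ll z$ by~(\ref{eq:broken}). Conversely, if $a\ll z$,
then a small increase of $v$ takes $a$ to a point which still precedes $z$.

Let $L$ be one of the $L_i$ or $L'_i$. Write $\pi(r)$ for the orthogonal
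projection of $r\in C$ on $L$, and $r^\perp=r-\pi(r)$. The \emph{front} of $L$ is
\[
\Lambda=\sP L\land\neg\sI L=\{(u,v,r):u,v\ge0,\ uv=|r^\perp|^2\}.
\]
This is the wall of the second example in the Introduction.

A \emph{chain} of formulae $S_0,\dots,S_k$ relates $y_0$ to $y_k$ if there are
points $y_j\in S_j$, each comparable with the next. Write $\Diamond\psi$ for
$\sF\psi\lor\sP\psi$. The preimage of $\psi$ under this relation is defined by
\[
S_0\land\Diamond(S_1\land\Diamond(\cdots\Diamond(S_k\land\psi)\cdots)),
\]
and the reversed chain defines the image.

\begin{lemma}\label{lem:chains}
Let $\rho=\rho_2/\rho_1$.
\begin{enumerate}
\item The chain $C,\ \pu_1\land\pv,\ \pu_1\land\Lambda,\ L$ gives the map $\pi$.
\item The chain $C,\ \pu_1\land\pv,\ \pu_1\land\Lambda,\ \pu_2\land\Lambda,\
\pu_2\land\pv,\ C$ gives the map $\delta_L(r)=\pi(r)+\rho r^\perp$.
\end{enumerate}
\end{lemma}

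\begin{prf}
The chain $C,\ \pu_j\land\pv,\ \pu_j\land\Lambda$ preserves $r$. It therefore
gives the bijection $r\mapsto p_j(r)=(\rho_j,|r^\perp|^2/\rho_j,r)$. For
$r'\in L$ we have
\[
Q\bigl(p_1(r)-(0,0,r')\bigr)=|r^\perp|^2-|r-r'|^2=-|\pi(r)-r'|^2,
\]
and for $r'\in C$ we have
\[
Q\bigl(p_2(r')-p_1(r)\bigr)=-|\pi(r')-\pi(r)|^2
-\rho_1\rho_2\left|\frac{r'^\perp}{\rho_2}-\frac{r^\perp}{\rho_1}\right|^2 .
\]
In each case the two points are comparable iff the right side vanishes.
\end{prf}

By (1) we can define $\pi^{-1}\pi[\psi]$, the union of the lines perpendicular to
$L$ which meet $\psi$. For $L=L_i$ we denote this set by $\exists_i\psi$. By (2)
we can define images under $\delta_L$ and $\delta_L^{-1}$. Hence we can define
images under $\tau_i=\delta_{L_i}\circ\delta_{L_i'}^{-1}$ and under its inverse.
The map $\tau_i$ moves points perpendicularly to $L_i$, and changes $x_i$ into
\[
\rho\bigl(1+(x_i-1)/\rho\bigr)=x_i+\rho-1.
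\]

\medskip\noindent\emph{The normalization.}
The last conjuncts of ${\sf Frame}_d$ are
\[
\sA(\exists_iL_j\to L_j)\quad(i\ne j),\qquad\sA(\tau_1[L_1]\to L_1').
\]
The first group says that the normals of $L_1,\dots,L_d$ in $C$ are pairwise
orthogonal. The last formula says that $\rho=2$.

\begin{prop}\label{prop:frame}
The formula ${\sf Frame}_d$ is satisfiable over $(\M_n,\le)$ iff $n\ge d+1$. In
each of its models, $x_1,\dots,x_d$ extend to affine coordinates on $C$ in which
$\delta_{L_i}$ is $x_i\mapsto2x_i$, $\tau_i$ is $x_i\mapsto x_i+1$, and
$\exists_i$ is existential quantification over $x_i$. The other coordinates are
left fixed.
\end{prop}

\begin{prf}
In a model, $C$ has $d$ pairwise orthogonal directions, so $d\le n-1$. Complete
$x_1,\dots,x_d$ by coordinates on the orthogonal complement of these directions.
A motion perpendicular to $L_i$ then changes only $x_i$, and the description of
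the operations follows.

Conversely, let $n\ge d+1$. By Theorem~\ref{thm:plane} we may take
$\pu_j=\{u=j\}$, $\pv=\{v=0\}$, $\pa_i=\{t+r_i=0\}$ and $\pb_i=\{t+r_i=1\}$.
Then $x_i=r_i$ and $\rho=2$, and all conjuncts hold.
\end{prf}

\begin{theorem}[Dimension Theorem]
For each of the orders $\le$ and $<$, and every $n\ge1$, the logic of $\M_{n+1}$
is properly contained in the logic of $\M_n$.
\end{theorem}

\begin{prf}
Deleting the last space coordinate maps $\M_{n+1}$ onto $\M_n$ and preserves both
orders. Successors and predecessors can be lifted by keeping that coordinate
fixed. So a model on $\M_n$ pulls back to a model on $\M_{n+1}$ with the same
truth values, which gives the inclusion. The formula $\neg{\sf Frame}_n$, or its
translation for $<$, is valid in $\M_n$ and not in $\M_{n+1}$.
\end{prf}

\subsection{Systems of Inclusions}

We collect these operations in a form which no longer mentions spacetime.

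\begin{dfn}
\emph{Terms} over $\R^d$ are built from variables for arbitrary subsets of $\R^d$
and the constants $\{x_i=0\}$ and $\{x_i>0\}$. The operations are the Boolean
ones, the quantifiers $\exists_i$, and images under the maps
\[
x_i\mapsto2x_i,\qquad x_i\mapsto x_i/2,\qquad x_i\mapsto x_i+1,\qquad
x_i\mapsto x_i-1.
\]
A \emph{system} is a finite set of inclusions between terms. A subset of $\R$ is
\emph{sparse} if no real number is a limit point of it from both sides. A system
over $\R$ may also require a variable to be sparse.
\end{dfn}

\begin{prop}\label{prop:systems}
Solvability of systems over $\R$ reduces to satisfiability over $(\M_2,\le)$.
Solvability of systems over $\R^2$ reduces to satisfiability over $(\M_n,\le)$
for every $n\ge3$, by a reduction which does not depend on $n$.
\end{prop}

\begin{prf}
Translate each variable as $C\land p$, with $p$ a new atom. Take complements
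relative to $C$, and translate the other operations as above. Assert
${\sf Frame}_d$, and assert each inclusion by means of $\sA$. By
Proposition~\ref{prop:frame}, this formula is satisfiable iff the inclusions have
a solution in subsets of $\R^d\times\R^{n-1-d}$. Such a solution gives one in
$\R^d$ by fixing the extra coordinates. A solution in $\R^d$ gives one in the
larger space by taking products with $\R^{n-1-d}$.

It remains to express sparseness when $n=2$. An event $z=(u,v,r)$ with $u,v>0$
has in its past the interval $[r-\sqrt{uv},r+\sqrt{uv}\,]$ of the line $C$. The
points $a\in C$ with $a\ll z$ form the interior of this interval. Every
nondegenerate compact interval arises in this way. So the formula
\[
\sA\bigl(C\to\sF(\pu_0^+\land\pv^+\land\neg\sI\psi)\bigr)
\]
says that each point of $C$ lies in a nondegenerate closed interval whose
interior misses $\psi$. This is the case iff $\psi$ is sparse.
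\end{prf}

\section{Completeness for $\Pi^1_2$ and $\Pi^2_1$}
\label{sec:complete}

\subsection{Machines}

We regard a real $x\ge0$ as a Turing tape. The tape holds the binary expansion of
$x$, chosen not to end in an infinite run of $1$'s. The head is on the units
digit, and $0$ serves as the blank. The maps $x\mapsto2x$ and $x\mapsto x/2$ move
the head. The map $x\mapsto x+1$ changes a scanned $0$ into $1$, and
$x\mapsto x-1$ changes a scanned $1$ into $0$.

The digit scanned on tape $i$ is $0$ on the set
$D_i=\{\lfloor x_i\rfloor\hbox{ is even}\}$. This set is the unique solution of
the system
\[
\{0\le x_i<1\}\sbs D_i,\qquad\tau_i[D_i]=\R^d-D_i,
\]
where $\tau_i$ is $x_i\mapsto x_i+1$. Note that $\{0\le x_i<1\}$ is the term
$\{x_i\ge0\}-\tau_i[\{x_i\ge0\}]$.

Consider a machine with $d$ such tapes, possibly nondeterministic. An instruction
$(q,B,f,q')$ allows it, in state $q$ and with its tapes in the set $B$, to apply
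$f$ and enter state $q'$. Here $B$ is a Boolean combination of the $D_i$, and $f$
is one of the four maps on one coordinate, or the identity. The \emph{system of
the machine} has a variable $Y_q$ for each state. It consists of the conditions
on the $D_i$ and, for each instruction, the inclusion
\[
f[Y_q\cap B]\sbs Y_{q'}.
\]
In any solution, $Y_q$ contains all tape contents which can be reached in state
$q$ from contents in $Y_{\rm start}$. Conversely, for any set of initial
contents, the sets of reachable contents form a solution.

These machines carry out arbitrary computations in the usual way. A larger
alphabet is coded in blocks. The work area is kept immediately to the left of the
part of the tape which holds unread input, a query, or finished output.

\subsection{Two Space Dimensions}

Define intervals $J_s$ for $s\in\omega^{<\omega}$ as follows. Let
$J_\emptyset=[0,1]$. If $J_s=[a,a+\varepsilon]$, let
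\[
J_{s^\frown j}=[\,a+2^{-j-2}\varepsilon,\ a+2^{-j-1}\varepsilon\,].
\]
For a tree $T$, let $A(T)$ be the set of endpoints of the intervals $J_s$ with
$s\in T$. It consists of dyadic rationals.

\begin{lemma}\label{lem:tree}
The set $A(T)$ is sparse iff $T$ is well-founded.
\end{lemma}

\begin{prf}
Along an infinite branch the left endpoints strictly increase, the right
endpoints strictly decrease, and the lengths tend to $0$. The common point is a
limit of $A(T)$ from both sides.

Let $T$ be well-founded. For $s\in T$, let $A_s$ be the set of endpoints
contributed by $s$ and its extensions. We show by induction on $T$ that $A_s$
contains no infinite strictly increasing sequence. The intervals $J_{s^\frown j}$
converge to the left endpoint of $J_s$. So such a sequence meets only finitely
many of them, and has infinitely many terms in one of the sets $A_{s^\frown j}$.
This contradicts the induction hypothesis. Hence no point is a limit of $A(T)$
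from the left.
\end{prf}

\begin{theorem}\label{thm:two}
The sets of formulae valid over $(\M_2,\le)$ and over $(\M_2,<)$ are
$\Pi^1_2$-complete.
\end{theorem}

\begin{prf}
By Theorem~\ref{thm:upper} and Proposition~\ref{prop:systems}, it suffices to
reduce a set $S$ of the form~(\ref{eq:normal}) to the solvability of systems over
$\R$.

We give a one-tape machine an oracle by allowing it to test membership in a set
$\Omega\sbs\R$ with $\Omega+1=\Omega$. The answer depends only on the digits to
the right of the head. The machine uses the test only when these digits represent
a number $2^{-k-1}$, so in effect its oracle is
\[
X=\{k:2^{-k-1}\in\Omega\}.
\]
Every $X\sbs\omega$ arises from some $\Omega$.

Given $e$, construct a machine which starts on the blank tape, guesses $s$, and
checks that $s\in T^X_e$. If so, it writes either endpoint of $J_s$, erases its
work area, and halts on the units digit. Otherwise it does not halt. Its possible
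final contents are exactly the members of $A(T_e^X)$. Add to its system the
conditions
\[
\Omega+1=\Omega,\qquad\{0\}\sbs Y_{\rm start},\qquad
Y_{\rm halt}\hbox{ is sparse},
\]
with $\Omega$ a variable.

In a solution we have $A(T_e^X)\sbs Y_{\rm halt}$, where $X$ is the oracle
determined by $\Omega$. A subset of a sparse set is sparse, so $e\in S$ by
Lemma~\ref{lem:tree}. Conversely, if $T_e^X$ is well-founded, then a
corresponding $\Omega$ and the sets of reachable contents form a solution.
\end{prf}

\subsection{Three or More Space Dimensions}

With two coordinates, a system can specify the graph of a function. Call
$g:[0,1)\to[0,1)$ \emph{checkable} if some deterministic two-tape machine,
started on $(x,y)\in[0,1)^2$, halts exactly when $y\ne g(x)$.

\begin{lemma}\label{lem:graph}
From a machine which checks $g$ one can compute a solvable system over $\R^2$ in
every solution of which the variable $G_g$ is the graph of $g$.
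\end{lemma}

\begin{prf}
Add to the system of the machine the conditions
\[
G_g\sbs[0,1)^2\cap Y_{\rm start},\qquad Y_{\rm halt}=\emptyset,\qquad
\exists_2G_g=[0,1)\times\R.
\]
The first two make $G_g$ a subset of the graph, and the third makes it the whole
graph. The graph and the contents reachable from it form a solution.
\end{prf}

The identity is checkable, by comparing digits. For $U\sbs[0,1)$ we have
\begin{equation}\label{eq:image}
\begin{aligned}
g[U]\times\R&=\exists_2\bigl(G_{\rm id}\cap\exists_1(G_g\cap(U\times\R))\bigr),\\
g^{-1}[U]\times\R&=\exists_2\bigl(G_g\cap\exists_1(G_{\rm id}\cap(U\times\R))\bigr).
\end{aligned}
\end{equation}

Call an expression a \emph{Cantor term} if it is built from a variable
$\cX\sbs2^\omega$ by Boolean operations and by images and preimages under total
computable maps $2^\omega\to2^\omega$. We identify $(2^\omega)^k$ with $2^\omega$
by interleaving.

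\begin{lemma}\label{lem:cantor}
From a sentence $\Phi(\cX)$ of second order arithmetic with a predicate for
$\cX$, one can compute a Cantor term $\theta$ such that, for every $\cX$, the
sentence $\Phi(\cX)$ holds iff $\theta(\cX)=2^\omega$.
\end{lemma}

\begin{prf}
The set $\{0^\omega\}$ is the image of $2^\omega$ under a constant map. Every
$\Pi^0_1$ set is the preimage of $\{0^\omega\}$ under a computable map, whose
$j$th output is $1$ iff membership has been refuted within $j$ steps. So
$\Pi^0_1$ sets are given by Cantor terms.

Represent the number $m$ by the sequence $0^m10^\omega$. These sequences form a
difference of two $\Pi^0_1$ sets. On them, each atomic formula not containing
$\cX$ agrees with a $\Pi^0_1$ condition. An atomic formula $\alpha_i\in\cX$
defines the preimage of $\cX$ under a projection. An existential quantifier gives
an image under a projection, after restriction to the representatives of numbers
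if it is a number quantifier. By induction, every formula defines the value of a
Cantor term. Apply this to $\Phi$ with one dummy free variable.
\end{prf}

\begin{prop}\label{prop:third}
From a sentence $\Phi(\cX)$ as above one can compute a system over $\R^2$ which
is solvable iff $\Phi(\cX)$ holds for some $\cX\sbs2^\omega$.
\end{prop}

\begin{prf}
Let $\kappa(\alpha)=\sum_k\alpha(k)4^{-k-1}$ for $\alpha\in2^\omega$. For
$x\in[0,1)$, let $\kappa^*(x)$ be the sequence of binary digits of $x$ in the
places $2,4,6,\dots$. Then $\kappa^*\kappa$ is the identity. If
$h:2^\omega\to2^\omega$ is computable, then $\hat h=\kappa h\kappa^*$ is
checkable: the machine computes the digits of $\hat h(x)$ one by one, and halts
when one differs from the corresponding digit of $y$.

Represent $\cU\sbs2^\omega$ by $\kappa[\cU]\times\R$. The set
$K=\kappa[2^\omega]$ is the image of $[0,1)$ under the checkable map
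$\kappa\kappa^*$, and
\[
\kappa[2^\omega-\cU]=K-\kappa[\cU],\qquad
\kappa[h[\cU]]=\hat h[\kappa[\cU]],\qquad
\kappa[h^{-1}[\cU]]=K\cap\hat h^{-1}[\kappa[\cU]].
\]
Take $\theta$ from Lemma~\ref{lem:cantor}. Write down the systems of
Lemma~\ref{lem:graph}, with disjoint variables, for the identity, for
$\kappa\kappa^*$, and for each $\hat h$ such that $h$ occurs in $\theta$.
By~(\ref{eq:image}), $K\times\R$ is now given by a term.

A new variable $V$, subject to $V=\exists_2V$ and $V\sbs K\times\R$, ranges over
the representations of all sets $\cX$. By~(\ref{eq:image}) and the three
identities above, the representation of $\theta(\cX)$ is a term in $V$ and the
graphs. We complete the system by equating this term with $K\times\R$.
\end{prf}

Propositions~\ref{prop:easy}, \ref{prop:systems} and~\ref{prop:third} together
give the following theorem.

\begin{theorem}\label{thm:three}
For every $n\ge3$, the sets of formulae valid over $(\M_n,\le)$ and over
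$(\M_n,<)$ are $\Pi^2_1$-complete.
\end{theorem}

The theorems of a recursively presented calculus form a $\Pi^1_1$ set, even when
its rules have recursive lists of infinitely many premises. So
Theorems~\ref{thm:two} and~\ref{thm:three} exclude infinitary axiomatizations of
this kind for $n\ge2$, as well as finitary ones. They also separate two and three
space dimensions set-theoretically.

\begin{corol}
For each of the orders $\le$ and $<$:
\begin{enumerate}
\item there is a formula which, provably in ZFC and for every $n\ge3$, is
satisfiable over $\M_n$ iff the continuum hypothesis holds;
\item the set of formulae valid over $\M_2$ is the same in every forcing
extension.
\end{enumerate}
\end{corol}

\begin{prf}
(1) The continuum hypothesis holds iff $2^\omega$ has a linear order in which
every element has countably many predecessors. Code the order by a set $\cX$ of
interleaved pairs. Countability is expressed by
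\[
\forall\alpha\,\exists\beta\,\forall\gamma\,
\bigl((\gamma,\alpha)\in\cX\to\exists k\ \gamma=(\beta)_k\bigr),
\]
where $(\beta)_k$ is the $k$th column of $\beta$. Apply
Propositions~\ref{prop:third} and~\ref{prop:systems}.

(2) Theorem~\ref{thm:upper} gives a fixed $\Sigma^1_2$ formula which, provably in
ZFC, defines satisfiability. By Shoenfield's absoluteness theorem
\cite[Ch.~25]{Je}, a $\Sigma^1_2$ statement has the same truth value in the
ground model and in every forcing extension.
\end{prf}

\section{Further Directions}
\label{sec:future}

\begin{enumerate}
\item Our reductions use an unbounded number of atoms and an unbounded nesting of
tenses. We have not determined how far either can be restricted.

\item The jump from $\Pi^1_2$ to $\Pi^2_1$ uses arbitrary valuations, and the
compactness argument for $\M_2$ may produce sets which are not Borel. It is
natural to ask how the logics change when only Borel valuations are allowed.

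\item The results of Section~\ref{sec:sem} use little beyond the local behaviour
of light rays, whereas the Rigidity Theorem follows rays to infinity. This
suggests trying the upper bounds first when passing to bounded regions or to
curved spacetimes.

\item Over the rationals every valuation is a countable object, so validity is
$\Pi^1_1$ in all dimensions. Our proof of the Rigidity Theorem uses the
completeness of $\R$, and does not show whether the rational spacetimes have
pairwise distinct logics.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Er} P. Erd\H{o}s. Some remarks on the measurability of certain sets.
\emph{Bulletin of the American Mathematical Society} 51 (1945), 728--731.

\bibitem{Ge} K. Georgatos. \emph{Modal Logics of Topological Spaces}. Extended
abstract of doctoral dissertation, City University of New York, 1993. Posted on
arXiv in July 2000.

\bibitem{Go} R. Goldblatt. Diodorean modality in Minkowski spacetime.
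\emph{Studia Logica} 39 (1980), 219--236.

\bibitem{Hi} R. Hirsch. An axiomatisation of the temporal logic of two
dimensional Minkowski spacetime. arXiv:2405.00618, 2024.

\bibitem{HM} R. Hirsch and B. McLean. EXPTIME-hardness of higher-dimensional
Minkowski spacetime. \emph{Advances in Modal Logic} 14, 2022. arXiv:2206.06866.

\bibitem{HR} R. Hirsch and M. Reynolds. The temporal logic of two dimensional
Minkowski spacetime is decidable. \emph{Journal of Symbolic Logic} 83 (2018),
829--867.

\bibitem{Je} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{Mo} C. Moore. Unpredictability and undecidability in dynamical systems.
\emph{Physical Review Letters} 64 (1990), 2354--2357.

\bibitem{MP} L. S. Moss and R. Parikh. Topological reasoning and the logic of
knowledge. In \emph{Theoretical Aspects of Reasoning about Knowledge}, Morgan
Kaufmann, 1992.

\bibitem{Pe} R. Penrose. \emph{Techniques of Differential Topology in
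Relativity}. SIAM, 1972.

\bibitem{Ro} H. Rogers. \emph{Theory of Recursive Functions and Effective
Computability}. McGraw-Hill, 1967.

\bibitem{Sh} V. B. Shehtman. Modal logics of domains on the real plane.
\emph{Studia Logica} 42 (1983), 63--80.

\end{thebibliography}

\end{document}
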